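\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\def\pf{{\em Proof.}\ \,}
\def\su{\subseteq}
\def\ot{\otimes}
\def\lfun{\longrightarrow}
\def\la{\lambda}
\def\bA{{\mathbb A}}\def\bC{{\mathbb C}}\def\bG{{\mathbb G}}
\def\bL{{\mathbb L}}\def\bP{{\mathbb P}}\def\bQ{{\mathbb Q}}
\def\cA{{\mathcal A}}\def\cC{{\mathcal C}}\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}\def\cN{{\mathcal N}}\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}\def\cS{{\mathcal S}}\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}\def\cW{{\mathcal W}}
\def\fP{{\mathfrak P}}
\def\D{{\mathbf D}}
\def\ti{{\widetilde\iota}}
\def\SU{{\mathcal S}{\mathcal U}}
\def\oSU{{\overline{\SU_C(2,L)}}}
\DeclareMathOperator{\Ext}{Ext}
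\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Rank-$2$ sheaves on curves with planar singularities]
{Derived categories of moduli of rank-$2$ sheaves on curves with planar singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be an integral projective curve of arithmetic genus $g\ge2$ with arbitrary planar singularities, and let $L$ be a line bundle of odd degree. We prove that the derived category of the compactified moduli space $\oSU$ has a semiorthogonal decomposition into derived categories of the Hilbert schemes $C^{[k]}$, with two copies for each $k\le g-2$ and one for $k=g-1$. For smooth $C$ this is the conjecture of Narasimhan and of Belmans, Galkin and Mukhopadhyay, proved by Tevelev and Torres and by Tevelev. We also show that $\oSU$ is a normal rational local complete intersection, and we compute its class in the Grothendieck ring and its mixed Hodge structure.
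\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Bertram [Ber92] and Thaddeus [Tha94] showed how to reach the moduli space $\SU_C(2,L)$ of a smooth curve from the projective space $\bP(\Ext^1_C(L,\cO_C))$, by modifications indexed by the symmetric powers of $C$. If $C$ is singular, $\SU_C(2,L)$ has to be replaced by its closure $\oSU$ in the moduli space of torsion-free sheaves, to which we give the reduced structure. Arcara [Arc04] began the study of this closure by extensions, for nodal curves and $\deg L=3,4$. We use extensions to determine its derived category, for $L$ of odd degree and for all planar singularities.

Let $C^{[k]}$ be the Hilbert scheme of $k$ points on $C$. Our main result is the following.

\begin{thm}\label{main}
Let $C$ be an integral complex projective curve of arithmetic genus $g\ge2$ with planar singularities, and let $L$ be a line bundle of odd degree on $C$.

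$(a)$ The variety $\oSU$ is a normal rational local complete intersection of dimension $3g-3$.

$(b)$ The category $D^b_{\rm coh}(\oSU)$ has a semiorthogonal decomposition with $2g-1$ components: two copies of $D^b_{\rm coh}(C^{[k]})$ for each $0\le k\le g-2$, and one copy of $D^b_{\rm coh}(C^{[g-1]})$. The same holds for the categories of perfect complexes.
\end{thm}

The decomposition is constructed over a versal deformation of $(C,L)$ (Theorem \ref{rel}), so it is a limit of the decompositions for the nearby smooth curves. Jiang and Lin [JL26] proved that the Hilbert schemes which occur in it are semiorthogonally indecomposable. As applications, we express the $K$-theory of $\oSU$, its class in the Grothendieck ring, and its cohomology in terms of the $C^{[k]}$.

For smooth $C$, part (b) was conjectured by Narasimhan and by Belmans, Galkin and Mukhopadhyay [BGM23]. The component $k=1$ was found in [Nar17] and [FK18]. Tevelev and Torres [TT24] constructed all the components, and Tevelev [Tev23] proved that they generate. The corresponding formula for motives goes back to del Ba\~no [Ban02]. For nodal $C$, the degeneration of $\SU_C(2,L)$ was studied by Faltings [Fal96] and Sun [Sun03], rationality is due to Bhosle and Biswas [BB14], and the Hodge--Poincar\'e polynomial in the case of one node was computed by Dan and Kaur [DK21]. In genus $2$ one can use intersections of two quadrics and the results of [Kuz08]. We know of no earlier decomposition for a singular curve of genus $\ge3$. In rank one, the passage from smooth to planar curves was made by Arinkin [Ari13] for derived categories, and in [MY14] and [MS13] for cohomology.

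We take from [TT24] and [Tev23] the plan of applying the windows of [Tel00], [HL15] and [BFK19] to Thaddeus's wall-crossings. The categories $\cT_k$ below are analogues of Tevelev's mega-blocks. The proof for smooth curves, however, rests on tensor bundles and Koszul complexes over $\Sym^kC$, and these constructions need the sheaves to be locally free and the subschemes to be Cartier divisors. We use no explicit kernels. We show that tensoring with a Picard complex leads from one wall to the next through the nested Hilbert scheme, and a theorem of Haiman then implies that tensor products of Picard complexes produce all of the derived category of $C^{[k]}$. (Haiman's work is also the main tool in [Ari13].) Since the categories so defined behave well under tensor products, a direct push-forward replaces the mutations of [Tev23]. We do not treat even degree or reducible curves.

\begin{center}
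{\bf Notation}
\end{center}

A curve is always integral and projective over $\bC$, of arithmetic genus $g\ge2$, with planar singularities. The degree of a sheaf $F$ is $\chi(F)-\operatorname{rk}(F)\chi(\cO)$. A family of torsion-free sheaves is flat over its base. Since our curves are Gorenstein, the dual $F^\vee$ of such a family is again such a family, it commutes with base change, $F^{\vee\vee}=F$, and the higher $\mathcal Ext^i(F,\cO)$ vanish (see [AK80]).

Tensoring by a line bundle, we may assume that $\deg L=2g-1$. Fix a smooth point $P\in C$. The stack of triples $(C,P,L)$ is smooth, and smooth curves are dense in it. Choose a connected affine smooth chart $B$ through our triple, with universal family $(\pi\colon\cC\to B,P,\cL)$. We call a line bundle on $\cC$ \emph{versal} if it defines a smooth morphism from $B$ to the stack of curves with a line bundle. The bundles $\cL(2nP)$ and $\omega_\pi^2\ot\cL^{-1}$ are versal. Every base change of $\pi$ is again denoted by $\pi$, and we often omit pull-backs.

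We write $\D(X)$ for the stable $\infty$-category of perfect complexes on $X$. Functors between these categories are derived, and $\fib$ denotes the cone shifted by $[-1]$. The category \emph{generated} by some objects is the smallest thick subcategory containing them. As $B$ is affine, all the categories and functors which we construct over $B$ are $\D(B)$-linear. In a semiorthogonal decomposition there are no morphisms from right to left.

\section{Hilbert schemes}

Let $Y_k$ be the relative Hilbert scheme of $k$ points of $\cC\to B$, and let $I_D$ be the universal ideal. By duality, $Y_k$ also parametrizes torsion-free sheaves $I_D^\vee$ of rank $1$ and degree $k$ with a non-zero section. It is smooth over $\bC$ by [She12]. For $k\ge1$, let $Z_k$ be the scheme of pairs $D'\su D$ of lengths $k-1$ and $k$, with its maps
$$ p\colon Z_k\lfun Y_{k-1},\qquad q\colon Z_k\lfun Y_k,\qquad x\colon Z_k\lfun\cC, $$
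where $x$ is the residual point. The sheaf $I_{D'}/I_D$ is the line bundle
\begin{equation}\label{ell}
\ell=q^*(\det\pi_*\cO_D)\ot p^*(\det\pi_*\cO_{D'})^{-1}
\end{equation}
placed on the graph of $x$. The goal of this section is the following.

\begin{pro}\label{haiman}
The complexes $q_*(p^*y\ot x^*A)$, for $y\in\D(Y_{k-1})$ and $A\in\D(\cC)$, generate $\D(Y_k)$.
\end{pro}

We first compare our schemes with those of the plane. Given a finite set of points in a fiber of $\cC$, a general linear projection embeds a neighborhood $\cC^\circ$ of this set as a relative Cartier divisor in an open subset of $\bA^2\times B$. Let $Y_k^\circ$ and $Z_k^\circ$ be the open subsets where $D\su\cC^\circ$. Then $Y_k^\circ$ is the zero scheme of a section of a bundle of rank $k$ on an open subset of $\Hilb^k(\bA^2)\times B$. The pull-back of this section to $\Hilb^{k-1,k}(\bA^2)\times B$ cuts out $Z_k^\circ$.

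\begin{lem}\label{integral}
Both sections are regular. The schemes $Y_k$ and $Z_k$ are integral and flat over $B$, of relative dimension $k$.
\end{lem}

\pf
The schemes $\Hilb^k(\bA^2)$ and $\Hilb^{k-1,k}(\bA^2)$ are smooth of dimension $2k$, and their punctual versions in length $m$ have dimension $m-1$ (see [Che98] and [ES98]). Stratifying by the support of $D$, we see that the fibers of $Y_k$ and $Z_k$ over $B$ have dimension at most $k$. Hence the sections are regular and the schemes are flat over $B$. They are integral because their generic fibers, which belong to a smooth curve, are integral.
\qed

\medskip

{\em Proof $($of Proposition $\ref{haiman})$.}
Let $\cP_k$ be the Procesi bundle on $\Hilb^k(\bA^2)$. We use two theorems of Haiman. First, $\cP_k$ generates $\D(\Hilb^k(\bA^2))$ [Hai02]. Second, $q_*p^*\cP_{k-1}\simeq\cP_k$ for the nested Hilbert scheme of the plane [Hai01]. Both are recalled in the introduction of [Los19].

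It suffices to show that a quasi-coherent complex $G$ on $Y_k$ is zero if $R\Gamma(G\ot z)=0$ for every complex $z$ of the statement. Indeed, the duals of the $z$ are then compact generators of the quasi-coherent derived category, so they generate $\D(Y_k)$, and so do the $z$. The products $y\boxtimes A$ are compact generators on $Y_{k-1}\times_B\cC$. Thus the projection formula gives $(p,x)_*q^*G=0$.

Choose $\cC^\circ$ as above, and let $u_k\colon Y_k^\circ\to\Hilb^k(\bA^2)$ be the natural map. The open set $Z_k^\circ$ is the preimage both of $Y_k^\circ$ and of $Y_{k-1}^\circ\times_B\cC^\circ$. By Lemma \ref{integral}, base change along $u_k$ applies to $q_*$, so $q_*p^*u_{k-1}^*\cP_{k-1}\simeq u_k^*\cP_k$. Therefore
$$ \RHom(\cP_k^\vee,u_{k*}(G|_{Y_k^\circ}))=R\Gamma(Z_k^\circ,q^*G\ot p^*u_{k-1}^*\cP_{k-1})=0. $$
Hence $u_{k*}(G|_{Y_k^\circ})=0$. Since $u_k$ is quasi-affine, $G|_{Y_k^\circ}=0$. These open sets cover $Y_k$.
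\qed

\section{Description of the spaces of pairs}\label{pairs}

Let $\cL_d$ be a versal line bundle of odd degree $d>0$. Following [Fal96], a \emph{symplectic sheaf} is a torsion-free sheaf $E$ of rank $2$ with a skew form $\psi\colon E\ot E\to\cL_d$ which induces an isomorphism $E\simeq E^\vee\ot\cL_d$. It has degree $d$. If $E$ is locally free, $\psi$ is just an isomorphism $\det E\simeq\cL_d$.

Suppose that $F\su E$ and $E/F$ are families of torsion-free sheaves of rank $1$. Then $\psi$ vanishes on $F$, because it does so on the smooth locus of the curve. It induces a surjection $E/F\to F^\vee\ot\cL_d$, which must be an isomorphism.

A \emph{pair} is a symplectic sheaf with a non-zero section $s$. The saturation of $s$ is $I_D^\vee$ for a finite subscheme $D$, and the image of $\psi(s,-)$ is $I_D\ot\cL_d$. We call the length of $D$ the \emph{index} of the pair. It is upper semicontinuous.

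Let $X$ be the stack over $B$ of pairs of index less than $d/2$. It is algebraic, quasi-separated and of finite type, since the extensions of $I_D\ot\cL_d$ by $I_D^\vee$ with $D$ of bounded length form a bounded family. An automorphism of a pair differs from the identity by a map $I_D\ot\cL_d\to I_D^\vee$, which is zero for reasons of degree. So $X$ is an algebraic space.

\begin{lem}\label{smooth}
The space $X$ is smooth over $\bC$.
\end{lem}

\pf
Let $\Lambda'\to\Lambda$ be a small extension of Artin local $\bC$-algebras. By versality, it suffices to show that a curve over $\Lambda$ with a line bundle and a pair $(E,\psi,s)$ lifts to $\Lambda'$, where we are free to choose the lifts of the curve and of the line bundle.

We first lift near a closed point, using a Pfaffian presentation as in [Bea00]. The local ring of the curve is $R/(f)$, where $R=\cO_{\bA^2,0}\ot\Lambda$, and $E$ has a minimal resolution
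$$ 0\lfun R^m\overset{\varphi}{\lfun}R^m\lfun E\lfun0. $$
Identify the line bundle with $f^{-1}R/R$, and write $\psi(u,v)=u^t\gamma v$ for a skew matrix $\gamma$ with entries in $f^{-1}R$. The module of maps $E\to f^{-1}R/R$ is $(\varphi^t)^{-1}R^m/R^m$. Since $\psi$ is perfect, $\varphi^t\gamma R^m+\varphi^tR^m=R^m$, and by minimality $\varphi^t\gamma$ is invertible over $R$. After a change of basis in the first $R^m$, we may therefore assume that $\varphi=\gamma^{-1}$. In particular $\varphi$ is skew.

At the generic point of the curve $E$ is free of rank $2$ over $R/(f)$. There $\varphi$ is congruent to the sum of an invertible block and the block $\left(\begin{smallmatrix}0&f\\-f&0\end{smallmatrix}\right)$. At the other primes of height one $\varphi$ is invertible. As $R$ is Cohen--Macaulay, $f=\varepsilon\Pf\varphi$ for a unit $\varepsilon$. Lift $\varepsilon$ to $\varepsilon'$ and $\varphi$ to a skew matrix $\varphi'$. The equation $\varepsilon'\Pf\varphi'$ defines a lift of the curve. On it, $\coker\varphi'$ is a flat lift of $E$, with the perfect skew form given by $(\varphi')^{-1}$. The section lifts as well.

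Now fix such a lift near each singular point and each zero of $s$. Away from these points the curve is smooth and $s$ is locally part of a symplectic basis, so all lifts are locally isomorphic. The lifts which are isomorphic to the chosen ones near these points therefore form a gerbe with abelian band on the Zariski site of the curve. It has a global object, because $H^2$ vanishes on a Noetherian space of dimension one.
\qed

\medskip

Let $\bG_m$ act on $X$ by rescaling $\psi$, and let $\fP=[X/\bG_m]$. On $\fP$ there is a line bundle $\la$, and the universal form takes values in $\cL_d\ot\la^{-1}$. Let $\fP^{\le k}$ be the open substack of pairs of index at most $k$, and let $M_d$ be the open substack where $E$ is stable. For $0\le k<d/2$, the split pairs
$$ E=I_D^\vee\oplus(I_D\ot\cL_d\ot\la^{-1}) $$
define a map $Y_k\times B\bG_m\to\fP$. The pull-back of a complex $G$ under this map has the form $\bigoplus_wG_w\ot\la^w$ with $G_w\in\D(Y_k)$. The integers $w$ with $G_w\ne0$ are the \emph{weights of $G$ at $Y_k$}.

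Let $\Sigma_k^+$ and $\Sigma_k^-$ be the stacks of points of $\fP$ together with $D\in Y_k$ and an exact sequence, compatible with $\psi$,
\begin{align}
0\lfun I_D^\vee\lfun E\lfun I_D\ot\cL_d\ot\la^{-1}\lfun0&\qquad\text{for }\Sigma_k^+,\label{plus}\\
0\lfun I_D\ot\cL_d\ot\la^{-1}\lfun E\lfun I_D^\vee\lfun0&\qquad\text{for }\Sigma_k^-.\label{minus}
\end{align}
We require $s$ to be the canonical section of $I_D^\vee$ in the first case, and to map to it in the second. Let
$$ r_k=d+g-1-2k. $$

\begin{pro}\label{strata}
$(1)$ The stack $\Sigma_k^+$ is a closed substack of $\fP^{\le k}$, with complement $\fP^{\le k-1}$. The stack $\Sigma_k^-$ is a closed substack of $\fP\setminus\bigcup_{j<k}\Sigma_j^-$, and the complement of all the $\Sigma_k^-$ is $M_d$.

$(2)$ Each $\Sigma_k^\pm$ is the quotient by $\bG_m$ of a vector bundle over $Y_k$. For $\Sigma_k^+$, this bundle has rank $r_k$ and its linear coordinates have weight $-1$, while the conormal bundle of $\Sigma_k^+$ has rank $k$ and weight $1$. For $\Sigma_k^-$, the bundle has rank $k$ and its linear coordinates have weight $1$, while the conormal bundle has rank $r_k$ and weight $-1$.
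\end{pro}

\pf
(1) A family of pairs admits a sequence \eqref{plus} exactly when the cokernel of $\psi(s,-)$ is flat of length $k$, and the sequence is then unique. On $\fP^{\le k}$ this is a closed condition, given by a Fitting ideal.

If $E$ has a torsion-free quotient of rank $1$ and degree less than $d/2$, the kernel cannot contain $s$, so the quotient is some $I_D^\vee$. Thus $\fP\setminus\bigcup_{j<k}\Sigma_j^-$ is the open locus where $E$ has no quotient of rank $1$ and degree less than $k$. On this locus a quotient of rank $1$ and degree $k$ is torsion-free. It is unique and receives no non-zero map from its kernel, because $d-k>k$. So $\Sigma_k^-$ is the relative Quot scheme, and it maps to this locus by a proper monomorphism. The last assertion is now clear.

(2) We use the following results of [Dri13, Section 1], valid for a smooth algebraic space of finite type with an action of $\bG_m$. The fixed locus, the attractor and the repeller are smooth. The last two are affine over the first, and their tangent spaces at a fixed point are the non-negative and the non-positive parts of the tangent space of $X$.

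A fixed point of $X$, with values in any scheme, is a graded pair in which $s$ has degree $0$ and $\psi$ pairs degree $i$ with degree $1-i$. As $E$ has rank $2$, the fixed locus is $\coprod Y_k$. By the Rees construction, the attractor and the repeller classify filtered pairs whose associated graded is of this form. Their quotients by $\bG_m$ are therefore the stacks $\Sigma_k^\pm$.

Since $Y_k$ is connected and dominates $B$, we may compute the weights of the tangent space over a smooth curve, as in [Tha94]. There the relative tangent space of $X\to B$ is $\mathbb H^1(\mathcal End_0E\overset{s}{\to}E)$. Its parts of non-zero weight are
$$ H^1(\cL_d^{-1}(2D))\ot\la\qquad\text{and}\qquad H^0(\cL_d(-D)|_D)\ot\la^{-1}, $$
of dimensions $r_k$ and $k$. The first is tangent to $\Sigma_k^+$ and the second to $\Sigma_k^-$. So the attractor and the repeller are spectra of smooth graded algebras over $Y_k$ generated in degree one, which means that they are vector bundles.
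\qed

\begin{rem}
The fiber of $\Sigma_0^+=\fP^{\le0}$ over a point of $B$ is $[\Ext^1(\cL_d,\cO)/\bG_m]$. The $\Sigma_k^-$ with $k\ge1$ cut out on it the indeterminacy locus of the extension map of [Ber92] and [Arc04].
\end{rem}

Consider now the relative moduli space of stable sheaves of rank $2$ and degree $2g-1$ on $\cC\to B$, which is projective over $B$ [Sim94]. Since $\chi=1$, it has a universal sheaf $\cE$ with $\det\pi_*\cE\simeq\cO$. On the fixed subscheme of the involution $E\mapsto E^\vee\ot\cL$ there are a line bundle $\Theta$ and a perfect form $\cE\ot\cE\to\cL\ot\Theta$. Stable sheaves are simple, so the form is symmetric or skew on each connected component. Let $\cN$ be the union of the components where it is skew.

For $\cL_d=\cL(2nP)$, the stack $M_d$ is the scheme of lines in the spaces $H^0(E(nP))$, $E\in\cN$. We denote its projection by $\zeta\colon M_d\to\cN$ and the dual of the tautological line by $H$. On $M_d$,
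\begin{equation}\label{univ}
E=\cE(nP)\ot H,\qquad\la=\Theta^{-1}\ot H^{-2}.
\end{equation}
A stable sheaf of degree $4g-3$ has no non-zero map to $\omega_C$. Hence $M_{4g-3}\to\cN$ is a $\bP^{2g-2}$-bundle.

\begin{pro}\label{N}
The scheme $\cN$ is smooth over $\bC$ and flat over $B$. Its fiber at $(C,L)$ is $\oSU$, and Theorem $\ref{main}(a)$ holds.
\end{pro}

\pf
By Proposition \ref{strata}, the smooth stack $\fP$ has pure dimension $\dim B+d+g-2$, and $\Sigma_k^+$ has relative dimension $d+g-2-k$ over $B$. So $\fP\to B$ is flat, its fibers are local complete intersections, and $\Sigma_0^+$ is dense in each fiber. The map is smooth along $\Sigma_0^+$, and along $\Sigma_1^+$ where $D$ is a smooth point, because these substacks are themselves smooth over $B$. What remains has codimension at least $2$ in each fiber. Thus the fibers are integral and normal. They meet $M_d$, since $\Sigma_k^-$ has relative dimension $2k-1<d+g-2$.

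Taking $d=4g-3$, we see that $\cN$ is smooth, and that it is flat over $B$ with normal integral local complete intersection fibers of dimension $3g-3$. The fiber at $(C,L)$ contains $\SU_C(2,L)$ as a non-empty open subset, so it is $\oSU$. For $d=2g-1$, the corresponding fiber of $M_d$ is birational to $\bP^{3g-3}$. It maps onto $\oSU$ with projective spaces as fibers, hence birationally.
\qed

\section{Weights}

The next lemma is a case of the window theorem of [Tel00], [HL15] and [BFK19]. We include the proof, since $X$ is only an algebraic space. Let $i\colon\Sigma_k^+\to\fP^{\le k}$ be the inclusion, let $\rho\colon\Sigma_k^+\to Y_k$ be the projection, and put $\iota_k(y)=i_*\rho^*y$ for $y\in\D(Y_k)$.

\begin{lem}\label{window}
Let $G\in\D(\fP^{\le k})$, and take all weights at $Y_k$.

$(1)$ If the weights of $G$ are less than $k$, then $R\Gamma(\fP^{\le k},G)=R\Gamma(\fP^{\le k-1},G)$.

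$(2)$ The weights of $\iota_k(y)$ lie in $[0,k]$, and its part of weight $0$ is $y$. If the weights of $G$ are non-negative, then $\RHom(G,\iota_k(y))=\RHom(G_0,y)$.

$(3)$ Let $\cW[a,b]$ be the category of complexes with weights in $[a,b]$. If $b-a+1\ge k$, then
$$ \cW[a,b]=\langle\iota_k\D(Y_k)\ot\la^a,\dots,\iota_k\D(Y_k)\ot\la^{b-k},\cW[b-k+1,b]\rangle, $$
and restriction is an equivalence from the last component to $\D(\fP^{\le k-1})$.
\end{lem}

\pf
On $\Sigma_k^+$, a perfect complex is a complex of graded modules over a symmetric algebra with generators of weight $-1$. By the graded Nakayama lemma, it has a finite filtration with factors $\rho^*G_w\ot\la^w$, the lowest weight being a quotient. Moreover $\rho_*\la^w$ is $0$ for $w<0$ and $\cO$ for $w=0$.

Let $\nu$ be the normal bundle of $\Sigma_k^+$. The local cohomology of $G$ along $\Sigma_k^+$ has an exhaustive filtration with factors $R\Gamma(\Sigma_k^+,G\ot\det\nu\ot\Sym^j\nu)[-k]$. Under the hypothesis of (1) all the weights here are negative, which proves (1). The complex $i^*\iota_k(y)$ has a filtration with factors $\rho^*y\ot\wedge^j\nu^\vee[j]$. This and adjunction give (2).

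The functors in (3) are fully faithful and semiorthogonal by (2). If $w$ is the lowest weight of $G$, then (2) gives a map $G\to\iota_k(G_w)\ot\la^w$. Passing to its fiber removes the weight $w$ and creates new weights only in $[w+1,w+k]$. Repeating this gives the decomposition. The restriction functor on the last component is fully faithful by (1). For any $G$, we can apply the same procedure to $G^\vee$ to make all weights of $G$ at most $b$, and then bring them into $[b-k+1,b]$, without changing $G$ on $\fP^{\le k-1}$. Since coherent sheaves extend from open substacks, the functor is essentially surjective.
\qed

\medskip

The same proof applies to $\Sigma_k^-$, with $r_k$ in place of $k$ and with the signs of the weights reversed. Removing the strata one at a time, we obtain the following.

\begin{cor}\label{weights}
Let $G\in\D(\fP)$.

$(1)$ If for each $j>k$ the weights of $G$ at $Y_j$ are less than $j$, then $R\Gamma(\fP,G)=R\Gamma(\fP^{\le k},G)$. For $k=-1$ this means that $R\Gamma(\fP,G)=0$.

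$(2)$ If for each $j$ the weights of $G$ at $Y_j$ are greater than $-r_j$, then $R\Gamma(\fP,G)=R\Gamma(M_d,G)$.

$(3)$ For each $j$, let $J_j$ be a set of $r_j$ consecutive integers. Every object of $\D(M_d)$ extends to an object of $\D(\fP)$ whose weights at each $Y_j$ lie in $J_j$. \qed
\end{cor}

\section{Description of $\cT_k$}

For $A\in\D(\cC)$, define the Picard complex
$$ U(A)=\pi_*(E\ot A)\ot\la\in\D(\fP). $$
It is perfect because $E$ is flat over $\fP$. On $Y_k$, let $R_k(A)=\pi_*(I_D\ot\cL_d\ot A)$ and $R'_k(A)=\pi_*(I_D^\vee\ot A)$. The sequences \eqref{plus} and \eqref{minus} give exact triangles
\begin{align}
R'_k(A)\ot\la\lfun U(A)\lfun R_k(A)&\qquad\text{on }\Sigma_k^+,\label{Uplus}\\
R_k(A)\lfun U(A)\lfun R'_k(A)\ot\la&\qquad\text{on }\Sigma_k^-.\label{Uminus}
\end{align}
For $0\le k<d/2$, let $\cT_k\su\D(\fP)$ be generated by the complexes
\begin{equation}\label{Tgen}
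U(A_1)\ot\dots\ot U(A_l)\ot\la^j,\qquad l,j\ge0,\quad l+j\le k,
\end{equation}
and let $\cT_{-1}=0$. The objects of $\cT_k$ have weights in $[0,k]$ at all of the $Y_i$. Let $\cS_k\su\D(\fP^{\le k})$ consist of all complexes with weights in $[0,k]$ at $Y_0,\dots,Y_k$. By Corollary \ref{weights}(1), the restriction $\cT_k\to\cS_k$ is fully faithful, so its image is thick.

\begin{thm}\label{T}
$(a)$ For every $y\in\D(Y_k)$, the complex $\iota_k(y)$ is the restriction of a unique object $\ti_k(y)$ of $\cT_k$.

$(b)$ The restriction $\cT_k\to\cS_k$ is an equivalence. If $\cA_i\simeq\D(Y_i)$ denotes the image of $\ti_i$, then
$$ \cT_k=\langle\cA_0,\dots,\cA_k,\cT_{k-1}\ot\la\rangle. $$
\end{thm}

Before the proof, we describe how two consecutive strata meet. For $k\ge1$, let $\bP_k$ be the complement of the zero section in $\Sigma_k^-$. It is a $\bP^{k-1}$-bundle over $Y_k$, on which $\la=\cO(-1)$. It lies in $\fP^{\le k-1}$: in \eqref{minus} the saturation of $s$ injects into $I_D^\vee$, and if it is onto then the pair is split.

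\begin{lem}\label{nested}
The intersection $\bP_k\cap\Sigma_{k-1}^+$ in $\fP^{\le k-1}$ is Tor-independent. It is isomorphic to $Z_k$, and its projections to $Y_{k-1}$ and $Y_k$ are $p$ and $q$.
\end{lem}

\pf
A point of the intersection with values in a scheme $T$ has a sequence \eqref{plus} for some $D'$ of length $k-1$, and a sequence \eqref{minus} for some $D$ of length $k$. The composite $I_{D'}^\vee\to E\to I_D^\vee$ respects the canonical sections, so it is dual to an inclusion $I_D\su I_{D'}$. This defines a proper map from the intersection to $Z_k$.

The two quotient maps embed $E$ in $I_D^\vee\oplus(I_{D'}\ot\cL_d\ot\la^{-1})$. The quotient of $E$ by the sum of its two subsheaves maps isomorphically to both sides of
$$ I_D^\vee/I_{D'}^\vee\simeq(I_{D'}/I_D)\ot\cL_d\ot\la^{-1}, $$
and $E$ is the preimage of the graph of this isomorphism. Both sides are flat of length one over $T$. So $D'\su D$ determines the line bundle $\la$ together with the isomorphism, and hence it determines $E$. It also determines $s=(1,0)$, and $\psi$, which is the standard form away from $D$. Our map is thus a monomorphism, hence a closed immersion.

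The same construction on a smooth curve shows that the intersection is not empty. It is locally defined by $k-1$ equations in the smooth variety $\bP_k$, so its dimension is at least $\dim B+k$. By Lemma \ref{integral} it is all of $Z_k$, and the equations form a regular sequence.
\qed

\medskip

{\em Proof $($of Theorem $\ref{T})$.}
(a) We use induction on $k$. The case $k=0$ is clear, since $Y_0=B$. Let $k\ge1$, and work on $\fP^{\le k}$. Take $y\in\D(Y_{k-1})$ and $A\in\D(\cC)$, and put
$$ G=\ti_{k-1}(y),\qquad G'=\ti_{k-1}(y\ot R_{k-1}(A)),\qquad G''=\ti_{k-1}(y\ot R'_{k-1}(A)). $$
These complexes have weights in $[0,k-1]$ at $Y_k$. On $\fP^{\le k-1}$, \eqref{Uplus} gives a triangle
$$ G''\ot\la\lfun G\ot U(A)\lfun G'. $$
By Lemma \ref{window}(1), the second arrow extends to a map $u$ on $\fP^{\le k}$. The weights of $\fib(u)$ are at most $k$ and those of $G''\ot\la$ are positive. So, by the same lemma, the first arrow extends to a map $G''\ot\la\to\fib(u)$. Its cone lies in the image of $\cT_k$ and vanishes on $\fP^{\le k-1}$. By Lemma \ref{window}(3) the cone is $\iota_k(z)$, where $z$ is the part of weight $0$ of $\fib(u)$ at $Y_k$.

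We compute $z$ on the opposite stratum. Using \eqref{Uminus}, consider on $\Sigma_k^-$ the composite
$$ v\colon G\ot R_k(A)\lfun G\ot U(A)\overset{u}{\lfun}G'. $$
The cone of the first arrow has positive weights, so $z$ is also the part of weight $0$ of $\fib(v)$. Now $\fib(v)$ has weights in $[0,k-1]$. It is therefore filtered by pull-backs from $Y_k$ twisted by $1,\la,\dots,\la^{k-1}$. All these twists but the first are acyclic on the fibers of $\bP_k\to Y_k$. Hence $z$ is the push-forward of $\fib(v)|_{\bP_k}$ to $Y_k$.

By Lemma \ref{nested} and base change, $v|_{\bP_k}$ is the push-forward from $Z_k$ of the map
$$ p^*y\ot q^*R_k(A)\lfun p^*y\ot p^*R_{k-1}(A) $$
induced by the inclusion $I_D\su I_{D'}$. We conclude that
$$ z\simeq q_*(p^*y\ot\ell\ot x^*(\cL_d\ot A))[-1]. $$
By \eqref{ell} and Proposition \ref{haiman}, these complexes generate $\D(Y_k)$. This proves (a).

(b) Let $G\in\cS_k$ and $i\le k$. By Lemma \ref{window}(1), $\RHom(G,\ti_i(y))$ can be computed on $\fP^{\le i}$. By Lemma \ref{window}(2) it equals $\RHom(G_0,y)$, where $G_0$ is taken at $Y_i$. This shows that the $\ti_i$ are fully faithful and that the sequence in (b) is semiorthogonal.

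For $i=0,\dots,k$ in turn, replace $G$ by the fiber of $G\to\ti_i(G_0)$. This removes the weight $0$ at $Y_i$ and does not change $G$ on $\fP^{\le i-1}$. In the end, $G\ot\la^{-1}$ has weights in $[0,k-1]$ at $Y_0,\dots,Y_k$. By induction it is isomorphic on $\fP^{\le k-1}$ to an object of $\cT_{k-1}$, and the isomorphism extends to $\fP^{\le k}$ by Lemma \ref{window}(3). So the sequence generates $\cS_k$.
\qed

\section{Description of $\cV_k$}

We now pass to $\cN$. For $A\in\D(\cC)$, let $V(A)=\pi_*(\cE\ot A)$. For integers $k\equiv a\pmod 2$, let $\cV_k(a)\su\D(\cN)$ be generated by the complexes
\begin{equation}\label{Vgen}
V(A_1)\ot\dots\ot V(A_l)\ot\Theta^{(a-l)/2},\qquad0\le l\le k,\quad l\equiv k\pmod 2.
\end{equation}
It is zero if $k<0$. By Grothendieck duality, $V(A)^\vee\simeq V(A^\vee\ot\omega_\pi\ot\cL^{-1})\ot\Theta^{-1}[1]$. Therefore
\begin{equation}\label{rules}
\cV_{k-2}(a)\su\cV_k(a),\qquad\cV_k(a)^\vee=\cV_k(-a),\qquad\cV_k(a)\ot\cV_l(b)\su\cV_{k+l}(a+b).
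\end{equation}
The relative form of our main theorem is the following.

\begin{thm}\label{rel}
$(a)$ For $0\le k\le g-1$ there is a $\D(B)$-linear semiorthogonal decomposition
$$ \cV_k(a)=\langle\D(Y_k),\cV_{k-2}(a)\rangle. $$

$(b)$ There is a semiorthogonal decomposition
$$ \D(\cN)=\langle\cV_{g-3}(g-3),\ \cV_{g-2}(g-2),\ \cV_{g-1}(g-1),\ \cV_{g-2}(g)\rangle. $$
\end{thm}

We prove (a) here, and (b) in the next section.

\medskip

{\em Proof $($of Theorem $\ref{rel}(a))$.}
Twisting by $\Theta$, we may assume that $a=-k$. Take $d=4g-3$, and let $\cT'_k\su\cT_k$ be generated by the complexes \eqref{Tgen} with $l<k$. Equivalently, it is generated by $\cT_{k-1}$ and $\cT_{k-1}\ot\la$. Theorem \ref{T}, for $k-1$ and for $k$, gives
$$ \cT'_k=\langle\cA_0,\dots,\cA_{k-1},\cT_{k-1}\ot\la\rangle,\qquad\cT_k/\cT'_k\simeq\D(Y_k). $$

Since $r_j\ge g>k$ for all $j$, the restriction of $\cT_k$ to $M_d$ is fully faithful by Corollary \ref{weights}(2). By \eqref{univ}, the complex \eqref{Tgen} restricts to a complex \eqref{Vgen} with $a=-w$, tensored with $H^{-w}$, where $w=l+2j$. As $M_d\to\cN$ is a $\bP^{2g-2}$-bundle and $2k\le2g-2$, we obtain a semiorthogonal decomposition of $\cT_k$ with components
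$$ \zeta^*\cV_{\min(w,2k-w)}(-w)\ot H^{-w},\qquad w=2k,\dots,0. $$
The category $\cT'_k$ has the same components, except that $\cV_{k-2}(-k)$ replaces $\cV_k(-k)$ for $w=k$. Hence
$$ \cV_k(-k)/\cV_{k-2}(-k)\simeq\D(Y_k). $$

It remains to see that the inclusion of $\cV_{k-2}(-k)$ has a right adjoint. By induction on $k$, it suffices to show that every $\D(B)$-linear exact functor $\Phi\colon\D(Y_j)\to\D(\cN)$ has one. The extension of $\Phi$ to quasi-coherent complexes has a right adjoint $\Psi$. For perfect $y$ and $G$, the complex $\RHom(y,\Psi G)=\RHom(\Phi y,G)$ is bounded and coherent over $B$, because $\cN$ is proper over $B$. Embedding $Y_j$ in some $\bP^n_B$ and using Beilinson's resolution of the diagonal, we see that $\Psi G$ is bounded and coherent. It is perfect since $Y_j$ is smooth.
\qed

\section{The case $d=2g-1$}

In this section $\cL_d=\cL$ and $M=M_{2g-1}$, so that $0\le k\le g-1$. We first compute the direct images under $\zeta\colon M\to\cN$.

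\begin{lem}\label{push}
For $w\ge0$,
$$ \zeta_*H^w\simeq\Sym^w(V(\cO)^\vee)\in\cV_w(-w),\qquad\zeta_*H^{-1-w}\simeq\Sym^wV(\cO)\in\cV_w(w). $$
In particular $\zeta_*\cO\simeq\zeta_*H^{-1}\simeq\cO$.
\end{lem}

\pf
Let $n=g-1$. The complex $V(\cO)$ is represented by $V_0\to V_1$, where $V_0=V(\cO(nP))$ and $V_1=V(\cO(nP)/\cO)$ are bundles of ranks $2g-1$ and $2g-2$ with the same determinant. The scheme $M$ is the zero scheme of the induced section of $V_1\ot H$ on the bundle $M_{4g-3}$ of lines in $V_0$. It has codimension $2g-2$, so the section is regular. For $w\ge0$, the terms $\wedge^iV_1^\vee\ot H^{w-i}$ of the twisted Koszul resolution have no higher direct images, and their direct images form the complex $\Sym^w(V(\cO)^\vee)$. By adjunction, the relative dualizing sheaf of $\zeta$ is $H^{-1}$, and the second formula follows by duality. Finally, a symmetric power is a direct summand of a tensor power.
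\qed

\medskip

By \eqref{univ}, the objects $H$, $\zeta^*\Theta$ and $\zeta^*V(A)$ extend from $M$ to $\fP$ by the formulas
$$ H=\det\pi_*E,\qquad\Theta=\la^{-1}\ot H^{-2},\qquad V(A)=U(A)\ot\la^{-1}\ot H^{-1}. $$
Put $e=g-k-\frac12$, so that $e\ge\frac12$ and $r_k=2e+g-1$. Since $\chi(I_D\ot\cL)=g-k$, the weights at $Y_k$ are
\begin{equation}\label{wts}
-e-\tfrac12\ \text{ for }H,\qquad2e\ \text{ for }\Theta,\qquad e\pm\tfrac12\ \text{ for }V(A).
\end{equation}

\begin{lem}\label{vanish}
If $a\in\{1,2,3\}$ and $l\le2g-3$, then $R\Gamma(\cN,G)=0$ for every $G\in\cV_l(-a)$.
\end{lem}

\pf
We may assume that $G$ is one of the generators \eqref{Vgen}, and we extend it to $\fP$ as above. Let $G'=G$ if $a=1,2$, and let $G'=G\ot H^{-1}$ if $a=3$. By Lemma \ref{push}, $R\Gamma(\cN,G)=R\Gamma(M,G')$. By \eqref{wts}, the weights of $G'$ at $Y_k$ are within $g-\frac32$ of $-e$, $-2e$ or $-2e+\frac12$, according as $a=1$, $2$ or $3$. These three numbers lie in $[-2e,-e]$. So the weights lie in
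$$ \left[-2e-g+\tfrac32,\ -e+g-\tfrac32\right]=\left[-r_k+\tfrac12,\ k-1\right]. $$
Parts (2) and (1) of Corollary \ref{weights} give $R\Gamma(M,G')=R\Gamma(\fP,G')=0$.
\qed

\medskip

The next lemma is the analogue of the decomposition into three mega-blocks in [Tev23, Section 2].

\begin{lem}\label{three}
The category $\D(M)$ is generated by the restrictions of
$$ \cT_{g-2}\ot H^{g-2}\ot\Theta^{g-2},\qquad\cT_{g-1}\ot H^{g-1}\ot\Theta^{g-1},\qquad\cT_{g-2}\ot H^{g-2}\ot\Theta^{g-1}. $$
\end{lem}

\pf
Let $c=(g-2)(g-1-k)$. By \eqref{wts}, the three twisting line bundles have weights $c$, $c+g-1-k$ and $c+2g-1-2k$ at $Y_k$. So the three categories have weights in
$$ J_k=[c,\ c+3g-3-2k], $$
which consists of $r_k\ge k$ integers. Let $\cW^k\su\D(\fP^{\le k})$ be the category of complexes with weights in $J_j$ at $Y_j$ for all $j\le k$. We prove by induction that the restrictions of the three categories generate $\cW^k$, starting with $\cW^{-1}=0$.

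By Theorem \ref{T}, $\cT_m$ contains $\cA_k\ot\la^j$ for $0\le j\le m-k$. A line bundle of weight $w$ on $\Sigma_k^+$ is $\la^w$ tensored with a pull-back from $Y_k$. Hence the restrictions of our categories to $\fP^{\le k}$ contain $\iota_k\D(Y_k)\ot\la^{c+j}$ for $j$ in
$$ [0,\,g-2-k],\qquad[g-1-k,\,2g-2-2k],\qquad[2g-1-2k,\,3g-3-3k], $$
respectively. These intervals cover $[0,3g-3-3k]$. By Lemma \ref{window}(3), the objects so obtained generate a subcategory of $\cW^k$ with quotient $\cW^{k-1}$. This completes the induction. By Corollary \ref{weights}(3), the restriction $\cW^{g-1}\to\D(M)$ is essentially surjective.
\qed

\medskip

{\em Proof $($of Theorem $\ref{rel}(b))$.}
Let $G$ and $G'$ belong to two of the four categories, with $G$ to the right of $G'$. By \eqref{rules}, $G^\vee\ot G'\in\cV_l(-a)$ with $a\in\{1,2,3\}$ and $l\le2g-3$. Semiorthogonality follows from Lemma \ref{vanish}.

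Since $\zeta_*\zeta^*$ is the identity, $\D(\cN)$ is generated by the direct images of the categories of Lemma \ref{three}. Consider a category $\cT_m\ot H^\alpha\ot\Theta^\beta$. On $M$, the twist of the generator \eqref{Tgen} lies in $\zeta^*\cV_l(2\beta-w)\ot H^{\alpha-w}$, where $w=l+2j$. Note that $l\le w$ and $l+w\le2m$. By Lemma \ref{push} and \eqref{rules}, its direct image lies in
\begin{align*}
\cV_{l+\alpha-w}(2\beta-\alpha)&\su\cV_\alpha(2\beta-\alpha)&&\text{if }w\le\alpha,\\
\cV_{l+w-\alpha-1}(2\beta-\alpha-1)&\su\cV_{2m-\alpha-1}(2\beta-\alpha-1)&&\text{if }w>\alpha.
\end{align*}
For the three categories of Lemma \ref{three}, the right-hand sides are
$$ \cV_{g-2}(g-2),\ \cV_{g-3}(g-3);\qquad\cV_{g-1}(g-1),\ \cV_{g-2}(g-2);\qquad\cV_{g-2}(g),\ \cV_{g-3}(g-1). $$
Each of them is contained in one of the four categories of the theorem.
\qed

\medskip

{\em Proof $($of Theorem $\ref{main})$.}
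Part (a) is Proposition \ref{N}. By Theorem \ref{rel}, $\D(\cN)$ has a $\D(B)$-linear semiorthogonal decomposition in which $\D(Y_k)$ occurs twice for $k\le g-2$ and once for $k=g-1$. Such a decomposition is preserved by the base change from $\D(B)$ to a point of $B$. For quasi-projective schemes, the tensor product of categories of perfect complexes is the category of perfect complexes on the derived fiber product [BFN10]. Since $\cN$ and the $Y_k$ are flat over $B$, we obtain the decomposition of $\D(\oSU)$ into the $\D(C^{[k]})$.

For a projective scheme $S$ over $\bC$, the category $D^b_{\rm coh}(S)$ is the category of $\bC$-linear exact functors $\D(S)^{\rm op}\to\D(\bC)$ [BNP17]. Passing to categories of functors preserves adjunctions and exact triangles of functors. It therefore turns a semiorthogonal decomposition into one whose components are the categories of functors on the original components. This proves (b) for $D^b_{\rm coh}$.
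\qed

\section{Applications}

Let $C$ and $L$ be as in Theorem \ref{main}. Since $K$-theory is additive in semiorthogonal decompositions, we have the following.

\begin{cor}
For every $i$,
$$ K_i(\oSU)\simeq K_i(C^{[g-1]})\oplus\bigoplus_{k=0}^{g-2}K_i(C^{[k]})^{\oplus2}. $$
The same formula holds for the $K$-theory of coherent sheaves and for Hochschild homology. \qed
\end{cor}

The stratifications of Section \ref{pairs} also give the cohomology. Let $\bL$ be the class of the affine line.

\begin{pro}
In the Grothendieck ring of varieties,
$$ [\,\oSU\,]=\bL^{g-1}[C^{[g-1]}]+\sum_{k=0}^{g-2}(\bL^k+\bL^{3g-3-2k})[C^{[k]}]. $$
For every $n$ there is an isomorphism of rational mixed Hodge structures
$$ H^n(\oSU)\simeq\bigoplus_{k=0}^{g-1}H^{n-2k}(C^{[k]})(-k)\oplus\bigoplus_{k=0}^{g-2}H^{n-6g+6+4k}(C^{[k]})(2k+3-3g). $$
\end{pro}

\pf
We work over $B$. The algebraic space $\fP^{\le k}\setminus\bigcup_{j\le k}\Sigma_j^-$ is obtained from the corresponding one for $k-1$ by removing $\bP_k$ and adding the complement of the zero section in $\Sigma_k^+$. Hence
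$$ [M_d]=\sum_{0\le k<d/2}([\bP^{r_k-1}]-[\bP^{k-1}])[Y_k]. $$
Apply this to $\cL$, and to $\omega_\pi^2\ot\cL^{-1}$, which has degree $2g-3$. By Serre duality, the fibers of $M_{2g-1}$ and $M_{2g-3}$ over $E\in\cN$ are the spaces of lines in $H^0(E)$ and in $H^1(E)^\vee$. Both are projective bundles over the strata where $h^0(E)$ is constant. Since $h^0(E)=h^1(E)+1$,
$$ [\cN]=[M_{2g-1}]-\bL[M_{2g-3}]=\bL^{g-1}[Y_{g-1}]+\sum_{k=0}^{g-2}(\bL^k+\bL^{3g-3-2k})[Y_k]. $$
Restricting to a point of $B$ gives the first formula.

The varieties $\cN$ and $Y_k$ are smooth, and they are projective over $B$. By [Sai90], the direct images of their constant Hodge modules are pure complexes of weight $0$ on $B$. Such a complex is the sum of its shifted cohomology objects, and the $i$-th of these is semisimple of weight $i$. So it is determined by its class in the Grothendieck group. The identity for $[\cN]$ therefore gives an isomorphism of complexes of Hodge modules, and the second formula follows by proper base change.
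\qed

\begin{thebibliography}{BGM23}

\bibitem[AK80]{AK80} A. Altman, S. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980).

\bibitem[Arc04]{Arc04} D. Arcara, \emph{Extensions and rank-$2$ vector bundles on irreducible nodal curves}, arXiv preprint (2004).

\bibitem[Ari13]{Ari13} D. Arinkin, \emph{Autoduality of compactified Jacobians for curves with plane singularities}, J. Algebraic Geom. 22 (2013).

\bibitem[Ban02]{Ban02} S. del Ba\~no, \emph{On the motive of moduli spaces of rank two vector bundles over a curve}, Compositio Math. 131 (2002).

\bibitem[BB14]{BB14} U. Bhosle, I. Biswas, \emph{Brauer group and birational type of moduli spaces of torsionfree sheaves on a nodal curve}, Comm. Algebra 42 (2014).

\bibitem[Bea00]{Bea00} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000).

\bibitem[Ber92]{Ber92} A. Bertram, \emph{Moduli of rank-$2$ vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. 35 (1992).

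\bibitem[BFK19]{BFK19} M. Ballard, D. Favero, L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019).

\bibitem[BFN10]{BFN10} D. Ben-Zvi, J. Francis, D. Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BGM23]{BGM23} P. Belmans, S. Galkin, S. Mukhopadhyay, \emph{Decompositions of moduli spaces of vector bundles and graph potentials}, Forum Math. Sigma 11 (2023).

\bibitem[BNP17]{BNP17} D. Ben-Zvi, D. Nadler, A. Preygel, \emph{Integral transforms for coherent sheaves}, J. Eur. Math. Soc. 19 (2017).

\bibitem[Che98]{Che98} J. Cheah, \emph{Cellular decompositions for nested Hilbert schemes of points}, Pacific J. Math. 183 (1998).

\bibitem[DK21]{DK21} A. Dan, I. Kaur, \emph{Generalization of a conjecture of Mumford}, arXiv:1908.02279.

\bibitem[Dri13]{Dri13} V. Drinfeld, \emph{On algebraic spaces with an action of $\bG_m$}, arXiv:1308.2604.

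\bibitem[ES98]{ES98} G. Ellingsrud, S. A. Str{\o}mme, \emph{An intersection number for the punctual Hilbert scheme of a surface}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem[Fal96]{Fal96} G. Faltings, \emph{Moduli-stacks for bundles on semistable curves}, Math. Ann. 304 (1996).

\bibitem[FK18]{FK18} A. Fonarev, A. Kuznetsov, \emph{Derived categories of curves as components of Fano manifolds}, J. London Math. Soc. 97 (2018).

\bibitem[Hai01]{Hai01} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. 14 (2001).

\bibitem[Hai02]{Hai02} M. Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. 149 (2002).

\bibitem[HL15]{HL15} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).

\bibitem[JL26]{JL26} Q. Jiang, X. Lin, \emph{Semiorthogonal indecomposability for Hilbert schemes of points on integral locally planar curves}, arXiv:2608.11608.

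\bibitem[Kuz08]{Kuz08} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008).

\bibitem[Los19]{Los19} I. Losev, \emph{On inductive construction of Procesi bundles}, arXiv:1901.05862.

\bibitem[MS13]{MS13} L. Migliorini, V. Shende, \emph{A support theorem for Hilbert schemes of planar curves}, J. Eur. Math. Soc. 15 (2013).

\bibitem[MY14]{MY14} D. Maulik, Z. Yun, \emph{Macdonald formula for curves with planar singularities}, J. Reine Angew. Math. 694 (2014).

\bibitem[Nar17]{Nar17} M. S. Narasimhan, \emph{Derived categories of moduli spaces of vector bundles on curves}, J. Geom. Phys. 122 (2017).

\bibitem[Sai90]{Sai90} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem[She12]{She12} V. Shende, \emph{Hilbert schemes of points on a locally planar curve and the Severi strata of its versal deformation}, Compositio Math. 148 (2012).

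\bibitem[Sim94]{Sim94} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES 79 (1994).

\bibitem[Sun03]{Sun03} X. Sun, \emph{Moduli spaces of $SL(r)$-bundles on singular irreducible curves}, Asian J. Math. 7 (2003).

\bibitem[Tel00]{Tel00} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\bibitem[Tev23]{Tev23} J. Tevelev, \emph{Braid and phantom}, arXiv:2304.01825.

\bibitem[Tha94]{Tha94} M. Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math. 117 (1994).

\bibitem[TT24]{TT24} J. Tevelev, S. Torres, \emph{The BGMN conjecture via stable pairs}, Duke Math. J. 173 (2024).

\end{thebibliography}

\end{document}
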